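# A Short Proof that Dudeney's Dissection is Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudeney's dissection turns an equilateral triangle into a square with four pieces. Demaine, Kamata, and Uehara proved that three polygonal pieces, moved by translations and rotations, do not suffice. Their proof classifies the ways to cut each shape and then eliminates the surviving pairs of patterns. We give a short proof with no classification. To a dissection we attach two graphs, one on its corners and one on its sides. Three pieces force their Euler characteristics to add up to at least 3, and a parity argument shows that this is impossible.

## 1 Introduction

A ***dissection*** of two polygons is a set of pieces that can be assembled into either one. Polygons of equal area always have one, and recreational geometers have long competed to use as few pieces as possible [4]. Lower bounds are much rarer than constructions, because even a few pieces may have arbitrarily many sides. Asymptotic bounds are known for regular polygons [8]. Recently Kiss, Lángi, and Pejó [7] ruled out two-piece dissections of a regular $n$-gon into a rectangle for $n\ge5$.

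The best-known instance is the four-piece dissection of an equilateral triangle into a square, which Dudeney published in 1902 (see [3, 4]). Demaine, Kamata, and Uehara [2] showed that it is optimal:

**Theorem 1.1.** *An equilateral triangle and a square have no common dissection into at most three polygonal pieces, if the pieces may not be flipped.*

In its arXiv version, their proof lists 5 classes of cuts of the triangle and 44 of the square. Angle counts leave 46 pairs, which are excluded in three families with further subcases. According to [7], an unrefereed repository [6] claims the same bound for any two noncongruent regular polygons. We know that work only from this description, so we make no comparison with it.

This paper gives a new proof of Theorem 1.1. It lists no cutting patterns, and needs no separate treatment of holes, cut corners, or cuts that end in the middle of another cut. The only results it quotes are standard facts about embedded graphs.

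Several ingredients come from [2]: the cut graphs, the vertex matching diagram, Lemma 3.4(a), and the idea of playing vertex matchings against edge matchings. The geometric facts behind Lemma 5.1 also appear there, in stronger form. We reprove all that we use. Lemma 3.2 is a signed length count in the manner of Hadwiger and Glur [5], and is related to the alternating sums in [2]. Bounding a system of cancellations by an Euler characteristic is familiar from Culler's work on free groups [1]. What we add is a different edge matching diagram, the two relations between the diagrams in Section 3.3, and the parity argument that replaces the classification.

### 1.1 Overview

Section 2 fixes terminology and recalls the faces of an embedded graph. Section 3 defines the two diagrams and relates them. Section 4, which the proof does not depend on, explains the idea with an example. Section 5 proves the theorem.

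## 2 Preliminaries

Let $S$ be the unit square and $T$ the equilateral triangle of area 1. The side of $T$ is $\tau=2/3^{1/4}=1.519\ldots$. We use only that $\tau$ is irrational and that $\sqrt2<\tau<1+1/\sqrt3$.

A ***piece*** is the closure of a bounded connected open set whose boundary is a finite union of segments. It may have holes and may touch itself. Suppose throughout, for a contradiction, that at most three pieces tile $T$ and that their images under orientation-preserving motions tile $S$.

Near a boundary point, a piece consists of one or more angular sectors. A sector whose angle is not $\pi$ is a ***corner***. Following the boundary from one corner to the next, with the piece on the left, we trace a ***side***, directed from its *tail* to its *head*. Each piece has as many sides as corners. The sides and corners of $T$ and $S$ themselves are the ***target sides*** and ***target corners***. We direct each target side so that the exterior is on its left.

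For $X\in\{T,S\}$, the boundaries of the pieces in $X$ form a plane graph, the ***cut graph*** $G^X$. Its vertices are the points where some piece has a corner. Every vertex has degree at least 2, and $\deg v$ always means the degree in the cut graph. Every edge lies along exactly two sides, one for each of its banks. Since $G^X$ has at most three bounded faces, Euler's formula gives

$$|V(G^X)|-|E(G^X)|\ge-2,\qquad\text{that is,}\qquad\sum_{v\in V(G^X)}(\deg v-2)\le4.\tag{1}$$

Our other graphs have ***nodes*** and ***links***, and parallel links are allowed. Write $\chi(H)$ for the number of nodes of $H$ minus the number of links. A connected graph has $\chi=1$ if it is a tree, and $\chi\le0$ otherwise.

Suppose the links at each node are given a cyclic order. A ***face*** is then a closed walk traced by this rule: on arriving at a node by some link, leave by the next link in the order. The faces together use each link once in each direction. A walk is ***even*** or ***odd*** according to its number of steps.

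We need two standard facts [9]. First, a connected graph $R$ with at least one link has $2-2g-\chi(R)$ faces for some integer $g\ge0$, and if $g=0$ these are the faces of a plane drawing. Second, a connected plane graph whose faces are all even is bipartite.

**Lemma 2.1.** *Such a graph $R$ has at most $2-\chi(R)$ faces, so a tree has exactly one. If $R$ is not bipartite, it has at most $-\chi(R)$ even faces.*

*Proof.* The first claim is immediate, and so is the second if $g\ge1$. If $g=0$ and $R$ is not bipartite, some face is odd. The face lengths have an even sum, so at least two faces are odd. ∎

## 3 Matching Diagrams

### 3.1 Edge Matching Diagram

**Definition 3.1.** The ***edge matching diagram*** $\mathscr{ED}$ has a node for each side of a piece and for each of the seven target sides. It has a link for each edge of $G^T$ and of $G^S$, joining the two sides along which that edge lies.

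In [2], edges are nodes and sides are links. With the roles exchanged, a side that spans several edges is just a node of higher degree.

**Lemma 3.2.** *In a bipartite component of $\mathscr{ED}$, the two color classes contain equally many sides of $T$, and equally many sides of $S$.*

*Proof.* Let $\varepsilon=\pm1$ on the two color classes and $\varepsilon=0$ on all other nodes. Then $\varepsilon(x)+\varepsilon(y)=0$ for every link $xy$. Multiply this by the length of the corresponding edge, and sum first over $G^T$ and then over $G^S$. This gives

$$\tau\sum_{x\text{ side of }T}\varepsilon(x)\;=\;-\sum_{x\text{ side of a piece}}\varepsilon(x)\,|x|\;=\;\sum_{x\text{ side of }S}\varepsilon(x).$$

As $\tau$ is irrational, both outer sums vanish. ∎

Let $N$ be the union of the non-bipartite components of $\mathscr{ED}$. By Lemma 3.2, **$N$ contains an odd number of sides of $T$**. Every face outside $N$ is even, being a closed walk in a bipartite graph.

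### 3.2 Vertex Matching Diagram

**Definition 3.3** ([2])**.** The ***vertex matching diagram*** $\mathscr{VD}$ has a node for each vertex of $G^T$ and of $G^S$. It has a link for each corner of a piece, joining the two vertices at which that corner is placed.

**Lemma 3.4.** *Let $Y$ be a component of $\mathscr{VD}$ that contains $a$ corners of $T$ and $b$ corners of $S$.*

- *(a) $a\in\{0,3\}$ and $b$ is even.*
- *(b) $\sum_{v\in Y}\deg v\equiv b/2\pmod 2$.*
- *(c) If $a=0$ and $b>0$, then $Y$ contains a vertex of $G^T$ of degree at least 3.*
- *(d) If $Y$ is a tree, then $a+b\ge2$.*

*Proof.* Give a sector of angle $\theta$ the weight $1-\theta/\pi$. The sectors around a vertex $v$ have total weight $\deg v-2$. Straight sectors weigh $0$. The exterior sector weighs $-2/3$ at a corner of $T$ and $-1/2$ at a corner of $S$. Adding the weights of the piece corners of $Y$, once in $T$ and once in $S$, we obtain

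$$\sum_{v\in Y\cap G^T}(\deg v-2)+\frac{2a}3\;=\;\sum_{v\in Y\cap G^S}(\deg v-2)+\frac b2.$$

So $2a/3-b/2$ is an integer, which gives (a). The same equation then gives (b) and (c).

At a vertex that is not a target corner, every sector is straight or is a piece corner, and the angles add up to $2\pi$. There cannot be just one piece corner there, since its angle would be $\pi$. Thus every leaf of $\mathscr{VD}$ is a target corner. No node is isolated, so (d) follows. ∎

Let $K$ be the component of $\mathscr{VD}$ that contains the three corners of $T$. Every tree component other than $K$ contains two or four corners of $S$.

### 3.3 Relationship between the Two Diagrams

The first relation is a count.

**Lemma 3.5.** $\chi(\mathscr{VD})+\chi(\mathscr{ED})\ge3$.

*Proof.* The pieces have as many sides as corners, so these cancel. What remains is $7+\sum_X\bigl(|V(G^X)|-|E(G^X)|\bigr)$, which is at least $3$ by (1). ∎

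The second relation says that the faces of $\mathscr{ED}$ run around the components of $\mathscr{VD}$. At a node $x$ of $\mathscr{ED}$, order the links cyclically by the following ***list***:

> the edges of $G^T$ along $x$ from tail to head, then the edges of $G^S$ along $x$ from head to tail.

For a target side, one half of the list is empty. The lists run clockwise around $T$ and counterclockwise around $S$. We write a target side as $pq$ when its list runs from the corner $p$ to the corner $q$.

For a target corner $p$, the ***walk from $p$*** starts at the side $pq$, leaves by the first link in its list, and follows the face rule. It stops when it first enters a target side, say $p'q'$, by the last link in that side's list. We then say that it ***ends at*** $q'$. Its face continues with the walk from $p'$.

These seven walks therefore join up into whole faces, which we call ***target faces***. A target side ***belongs to*** the face containing the walk that starts on it.

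**Lemma 3.6.** *Let $Y$ be a tree component of $\mathscr{VD}$ with $b$ corners of $S$. The walks from the target corners of $Y$ permute these corners in a single cycle. They use every edge incident to a vertex of $Y$, and their total length is congruent to $b/2$ modulo 2.*

*Proof.* Picture a step from side $x$ to side $y$ along an edge $e$ as a point crossing $e$ from the bank of $x$ to the bank of $y$. Let it cross near an endpoint $v$ of $e$, the *pivot*, chosen so that the point turns clockwise about $v$ in $G^T$ and counterclockwise in $G^S$. No piece is flipped, so every side has its bank on the left in both tilings. Hence the pivot is the end of $e$ that comes earlier in the list of $x$ and later in the list of $y$.

The point lands in a sector at $v$, of one of three kinds.

- *A straight sector.* Then $y$ continues past $v$. The next link is the next edge around $v$, and the pivot stays.
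- *A piece corner $c$.* The next link is the edge along $y$ at $c$ in the other cut graph. So the pivot moves along the link $c$ of $\mathscr{VD}$, and the point turns about the new pivot, starting from $c$.
- *The exterior sector at a target corner.* The walk ends at $v$. The walk from $v$ begins by crossing the next edge around $v$.

Follow each walk by the walk from the corner at which it ends. The point then turns about a vertex until it meets a piece corner, moves along that link of $\mathscr{VD}$, and repeats. This is the face rule for $\mathscr{VD}$, with links ordered clockwise at vertices of $G^T$ and counterclockwise at vertices of $G^S$.

The tree $Y$ has only one face. So the point makes a single closed tour, which turns exactly once around each vertex of $Y$. Its length is $\sum_{v\in Y}\deg v$, and Lemma 3.4(b) gives the parity. ∎

## 4 Proof Overview and Example

By Lemma 3.5, the two diagrams together have at least three tree components. We will see that $\mathscr{VD}$ has at most three and $\mathscr{ED}$ at most one. Each even face in $N$ lowers the bound on $\chi(\mathscr{ED})$ by one. So there is almost no slack, and Lemma 3.6 supplies the even faces that use it up.

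A near miss shows where irrationality enters. Cut an equilateral triangle of side 2 along the perpendiculars from the midpoints of two sides to the base. Give each small triangle a half-turn about its midpoint. The result is a $1\times\sqrt3$ rectangle.

Here $\mathscr{VD}$ consists of three trees and two cycles, and each component of $\mathscr{ED}$ has exactly one cycle. So Lemma 3.5 holds with equality. The base belongs to an even face, and its component is bipartite. That component expresses the relation $2=1+1$ between the base and two sides of the rectangle. For the square, Lemma 3.2 forbids any such relation.

## 5 Main Proof

### 5.1 A Geometric Lemma

**Lemma 5.1.** *Each side of $T$ has a vertex of degree at least 3 in its relative interior. The diagram $\mathscr{ED}$ has at most one tree component, and such a component contains at least two sides of $S$.*

*Proof.* The diameter of $S$ is $\sqrt2<\tau$, so no piece contains two corners of $T$. Hence no side of $T$ is a single edge, which proves the first claim. It also follows that there are exactly three pieces, and that each coincides with $T$ near one corner of $T$.

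Next, no piece contains three corners of $S$. Suppose $P$ contains consecutive corners $U,V,X$. Move $T$ along with $P$, so that $P\subseteq S\cap T$, and let $A$ be the corner of $T$ in $P$. The point $A$ lies in the disk with diameter $UX$. If $A\notin\{U,X\}$, then $\angle UAX\ge\pi/2$, which is impossible for $U,X\in T$. So we may assume $A=U$.

The angle of $T$ at $A$ lies inside the right angle of $S$ at $U$, and it contains $V$. Hence $UV$ runs along a side of $T$. The perpendicular to this side at $V$ leaves $T$ after a distance $\sqrt3(\tau-1)<1$. So $X\notin T$, a contradiction.

In particular, no piece contains two whole sides of $S$, so at most three sides of $S$ are single edges. Every other node of $\mathscr{ED}$ has at least two links, because a side of a piece has an edge in each cut graph. So $\mathscr{ED}$ has at most three leaves, all of them sides of $S$. Each tree component needs two. ∎

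### 5.2 Lemmas for the Triangle and the Square

We use four numbers:

- $t$, the number of tree components of $\mathscr{VD}$;
- $\rho\le1$, the number of tree components of $\mathscr{ED}$;
- $\eta$, the number of even faces in $N$;
- $\beta$, the number of bipartite components of $\mathscr{ED}$ with more than two faces.

We have $\chi(\mathscr{VD})\le t$, and Lemma 2.1 gives $\chi(\mathscr{ED})\le\rho-\eta-\beta$. So Lemma 3.5 yields

$$t+\rho\;\ge\;3+\eta+\beta.\tag{2}$$

**Lemma 5.2.** *If $K$ is a tree with no corner of $S$, then $N$ has an even face made of walks from corners of $T$.*

*Proof.* By Lemma 3.6, these three walks have even total length and permute the corners of $T$ cyclically. Name the sides $AB,BC,CA$. For the cycle $A\to B\to C$, each walk is a face by itself. For the opposite cycle, the walks lead from $AB$ to $BC$ to $CA$ to $AB$ and form one face.

Since $N$ contains an odd number of sides of $T$, in both cases it contains an odd number of these faces. The faces outside $N$ are even, so those in $N$ have even total length. They cannot all be odd. ∎

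Label the corners of $S$ by $1,2,3,4$ counterclockwise, starting wherever convenient. Its sides are then $12,23,34,41$.

**Lemma 5.3.** *Suppose that a tree component of $\mathscr{VD}$ has exactly the target corners $1$ and $2$, and that $\mathscr{ED}$ has a tree component $R$. Suppose also that side $12$ does not belong to an even face in $N$. Then $23$ and $41$ lie in $R$, while $12$ and $34$ lie together in another bipartite component.*

*Proof.* The walk from $1$ leads from $12$ to $12$, so it is a face by itself. The walk from $2$ leads from $23$ to $41$.

The tree $R$ has only one face and at least two sides of $S$, so it does not contain $12$. By Lemma 3.2 it contains exactly two of the other three sides. These must be $23$ and $41$, which are joined by a walk, and they have opposite colors.

So the walk from $2$ is odd, and by Lemma 3.6 the walk from $1$ is even. Hence $12$ is not in $N$. By Lemma 3.2, its component also contains $34$. ∎

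### 5.3 The Two Cases

Theorem 1.1 follows from the next two lemmas, which contradict each other.

**Lemma 5.4.** *$K$ contains a corner of $S$.*

*Proof.* Suppose not. At most two components of $\mathscr{VD}$ other than $K$ are trees. If $K$ is also a tree, it adds one to $t$, but then $\eta\ge1$ by Lemma 5.2. So (2) forces all of the following:

- $\mathscr{VD}$ has tree components $W_1,W_2\ne K$, each with two corners of $S$;
- $\mathscr{ED}$ has a tree component $R$, and $\beta=0$;
- $N$ has no even face, except the one from Lemma 5.2 when $K$ is a tree.

The walks from the corners of $S$ end at corners of $S$. So they form faces to which no side of $T$ belongs. We claim that the components of $\mathscr{ED}$ containing sides of $S$ have no other faces.

If $W_1$ and $W_2$ pair opposite corners, the four walks form a single face. It must be the only face of $R$, and the claim holds. Otherwise they pair $1$ with $2$ and $3$ with $4$, and Lemma 5.3 applies. The sides $23$ and $41$ belong to the only face of $R$. The sides $12$ and $34$ give two faces of one bipartite component, which has no more faces because $\beta=0$. This proves the claim.

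Hence these components contain no side of $T$, and the walks from the corners of $S$ use no edge on the boundary of $T$. By Lemma 3.6, neither $W_1$ nor $W_2$ has a vertex on that boundary. By Lemma 3.4(c), each therefore contains an interior vertex of $G^T$ of degree at least 3. Lemma 5.1 gives three more such vertices on the boundary. Five vertices of degree at least 3 contradict (1). ∎

**Lemma 5.5.** *$K$ contains no corner of $S$.*

*Proof.* Suppose it does. Then it contains at least two, so $t\le2$, and (2) forces $t=2$, $\rho=1$ and $\eta=0$. Thus $K$ and one other component $W$ are trees, each with two corners of $S$, and $\mathscr{ED}$ has a tree component $R$.

By Lemma 3.6, the seven walks have even total length. So the target faces in $N$ have even total length. There is at least one of them, because $N$ contains a side of $T$, and all of them are odd, because $\eta=0$. Therefore

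$$N\text{ has at least two target faces.}\tag{3}$$

The walks from the corners of $K$ permute these five corners cyclically, so one of them joins a side of $S$ to a side of $T$. If $N$ contained no side of $S$, it would miss that side of $T$. It would then contain exactly one target side, contrary to (3). So $N$ contains a side of $S$.

By Lemma 5.3, the corners of $W$ are therefore not adjacent. Call them $1$ and $3$. Their walks lead from $12$ to $23$ and from $34$ to $41$. One of these pairs of sides lies in $R$ and the other in $N$, say $12,23\in R$ and $34,41\in N$.

The walk from $2$ starts in $R$, so it cannot end at $4$, which would put it on $34$. Hence it ends on a side of $T$, and by Lemma 3.2 the tree $R$ contains two sides of $T$. In the same way, the walk from $4$ starts on $41\in N$ and cannot end at $2$. So it ends on the remaining side $L$ of $T$.

The target sides in $N$ are thus $34$, $41$ and $L$. Walks lead from $34$ to $41$ and from $41$ to $L$, so all three belong to the same face. This contradicts (3). ∎

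## 6 Conclusion

We have proved the optimality of Dudeney's dissection from one inequality between Euler characteristics and the parities of seven walks. The ban on flipping is used only in Lemma 3.6. With flips, the natural embedding of $\mathscr{ED}$ can be non-orientable. The second part of Lemma 2.1 then fails, as an odd cycle along a Möbius band shows. So the argument does not cover flipped pieces, nor does it cover curved ones.

We close with two questions.

- Can the non-orientable components be controlled with equally little work?
- For $k$ pieces, the bound in Lemma 3.5 becomes $9-2k$. Does the case $k=4$ restrict the diagrams enough to decide whether Dudeney's dissection is unique, as asked in [2]?
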